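\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\sy}{{\mathcal S}\mathit{ymb}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{Linking of letters and long division on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Monroe and Sinha that
letter-linking invariants span the rational duals of the lower central series
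subquotients of a free group. Each invariant extends to a function on the whole
group, and a form of long division writes every Magnus coefficient as a
polynomial in these functions. The same argument shows that in depth $i$ it is
enough to invert $i!$.
\end{abstract}

\maketitle

\section{Introduction}

A linking number of letters can be read off from a running total. In the word
$aaba^{-1}a^{-1}b^{-1}$, join each $a$ to an $a^{-1}$ by an interval. However
this is done, two intervals pass over the $b$ and none passes over the $b^{-1}$,
so $a$ and $b$ link twice. The numbers two and zero are also the exponent sums
of $a$ accumulated on reaching the $b$ and the $b^{-1}$. Running totals involve
no choices, and they make sense for every element of a free group.

Monroe and Sinha \cite{MS20} introduced these linking numbers and their iterates.
Their main result is that the iterates of depth $i$ span
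$\Hom(\gamma_iF_n/\gamma_{i+1}F_n,\Q)$. The difficulty in this theorem is that
a letter may only be linked with a \emph{different} letter. It is classical that
the coefficients of the Magnus expansion span the same space, and these are
iterated running totals too, but they allow a letter to follow itself. One must
show that nothing is lost when such repetitions are forbidden.

We remove the repetitions by long division. Restricted to the cosets
$\{wa^t\}$ of a generator $a$, a Magnus coefficient is a polynomial in $t$.
Its leading coefficient does not change when $w$ is multiplied by $a$, so by
induction it can be built from linking invariants on letters other than $a$.
These may legitimately be linked with $a$. Doing so, and multiplying by a power
of the exponent sum of $a$, gives a function with the same leading term, which
we subtract. In the end the Magnus coefficient is a polynomial in linking
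invariants (Theorem~\ref{division}). On $\gamma_iF_n$ only the linear terms
survive, and the theorem follows (Theorem~\ref{main}).

We know of two earlier proofs. The original one \cite{MS20} passes through the
graph model for cofree Lie coalgebras of Sinha and Walter \cite{SW11}. It reduces
graphs to linking invariants, identifies the resulting values with the
configuration pairing, and uses the Arnold relation to eliminate edges whose ends
carry the same letter. Gadish, Ozbek, Sinha and Walter \cite{GOSW24} give a
topological proof, through Harrison cohomology and Quillen's comparison of the
lower central series with the Malcev Lie algebra. The proof below needs none of
these tools and no result of either paper. Its one outside ingredient is Magnus's
theorem on the lower central series \cite{Mag35,Mag37}, and
Appendix~\ref{appendix} recalls a short proof of the part we use.

Our setup is borrowed. Replacing intervals by running totals is the idea of letter
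braiding, due to Gadish \cite{Gad23} and to Gadish, Ozbek, Sinha and Walter
\cite{GOSW24}, and Proposition~\ref{sums} is a form of their comparison of
braiding with linking. Gadish also identifies iterated totals with Magnus
coefficients. Polynomial functions on groups and difference operators on words
are well established; see Passi \cite{Pas68} and Pin and Silva \cite{PS14}.
Other polynomial generators for the closely related shuffle algebra appear in
\cite{Rad79,MR89,DLPR20}. What we add is Theorem~\ref{division}, which gives
generators obeying the rule on distinct letters. Its proof adapts the familiar
removal of leading terms for a locally nilpotent operator.

\tableofcontents

\section{Linking through running totals}

\subsection{Basic definitions}

Let $F_n$ be the free group on a set $S$ of $n$ generators. We index the lower
central series as in \cite{MS20}, so that $\gamma_0F_n=F_n$ and
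$\gamma_iF_n=[\gamma_{i-1}F_n,F_n]$, where $[v,w]=vwv^{-1}w^{-1}$. The
definitions in this subsection are those of Monroe and Sinha.

\begin{definition}
A {\bf symbol} with {\bf free letter} $a\in S$ is an expression
\[
\sigma=(\sigma_1)\cdots(\sigma_r)\,a,\qquad r\ge 0,
\]
where $\sigma_1,\dots,\sigma_r$ are symbols whose free letters all differ from
$a$. Its {\bf size} $|\sigma|$ is the number of letters in it, and its
{\bf depth} is $|\sigma|-1$. Let $\sy_i$ be the set of symbols of depth $i$.
\end{definition}

Thus $((a)b)a$ and $(a)(a)b$ are symbols, while $((b)a)a$ is not. In \cite{MS20}
the free letter may be written anywhere among the blocks $(\sigma_s)$, with the
same meaning.

\begin{definition}
Fix a word $w=x_1\cdots x_m$ in the generators and their inverses, not
necessarily reduced. A {\bf list} on the generator $a$ is a finite multiset $L$
of entries $(j,\epsilon)$, where $\epsilon=\pm1$ and $x_j=a^e$ with $e=\pm1$.
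Such an entry has {\bf position} $j$ and {\bf total sign} $\epsilon e$. The
{\bf count} $\phi(L)$ is the sum of the total signs. The {\bf standard list}
$\Lambda_a$ has one entry $(j,1)$ for each occurrence $x_j$ of $a^{\pm1}$.

A {\bf cobounding} $d^{-1}L$ is a partition of $L$ into pairs with opposite total
signs, so one exists exactly when $\phi(L)=0$. Each pair spans an interval of
positions, whose {\bf orientation} is the total sign at its left end.

Let $L'$ be a list on a generator other than $a$. The {\bf linking list}
$d^{-1}L\wedge L'$ has one entry $(j,\epsilon\eta)$ for each entry $(j,\epsilon)$
of $L'$ and each interval of $d^{-1}L$ containing $j$, where $\eta$ is the
orientation of that interval.
\end{definition}

\begin{definition}
For $\sigma=(\sigma_1)\cdots(\sigma_r)a$, set
\[
\Lambda_\sigma=d^{-1}\Lambda_{\sigma_1}\wedge\bigl(\cdots\wedge
(d^{-1}\Lambda_{\sigma_r}\wedge\Lambda_a)\bigr),
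\]
provided that each $\Lambda_{\sigma_s}$ is defined and has count zero. The
{\bf letter-linking invariant} $\Phi_\sigma(w)$ is then $\phi(\Lambda_\sigma)$.
\end{definition}

\subsection{Differences and sums}

\begin{definition}
For $f\colon F_n\to\Q$ and $a\in S$, the {\bf difference} $D_af$ is given by
\[
D_af(w)=f(wa)-f(w).
\]
We say that $f$ has {\bf type} $a$ if $D_bf=0$ for all generators $b\ne a$.

For $g\colon F_n\to\Q$, the {\bf sum} $I_ag$ is the function of type $a$ with
$I_ag(1)=0$ and $D_aI_ag=g$.
\end{definition}

The Cayley graph of $F_n$ is a tree, so a function may be specified freely and
uniquely by its value at $1$ and its differences. Hence $I_a$ is a well-defined
linear operator, and every function satisfies
\begin{equation}\label{ftc}
f=f(1)+\sum_{a\in S}I_aD_af.
\end{equation}
Functions of type $a$ are closed under linear combinations and products.

\begin{definition}
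The {\bf running total} of a symbol $\sigma=(\sigma_1)\cdots(\sigma_r)a$ is
the function
\begin{equation}\label{defN}
N_\sigma=I_a(N_{\sigma_1}\cdots N_{\sigma_r})
\end{equation}
on $F_n$. It has type $a$ and vanishes at $1$.
\end{definition}

An empty product is $1$, so $N_a=I_a1$ is the exponent sum of $a$.

\subsection{Independence from choices}

\begin{proposition}\label{sums}
Suppose that $\Lambda_\sigma$ has been formed from $w=x_1\cdots x_m$, using any
coboundings, and put $w_j=x_1\cdots x_j$. Then the total signs of the entries of
$\Lambda_\sigma$ in positions at most $j$ add up to $N_\sigma(w_j)$. In particular
$\Phi_\sigma(w)=N_\sigma(w)$, which depends only on the group element that $w$
represents.
\end{proposition}

\begin{proof}
We induct on size. Write $\sigma=(\sigma_1)\cdots(\sigma_r)a$ and
$g=N_{\sigma_1}\cdots N_{\sigma_r}$. It suffices to show that the entries in
position $j$ contribute $N_\sigma(w_j)-N_\sigma(w_{j-1})$. Both quantities vanish
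unless $x_j=a^e$ with $e=\pm1$, so assume this.

No interval of $d^{-1}\Lambda_{\sigma_s}$ has an end at $j$, since the free
letter of $\sigma_s$ is not $a$. An interval containing $j$ has one end to the
left of $j$, whose total sign is its orientation. Any other interval has either no
ends to the left of $j$, or two whose signs cancel. The orientations of the
intervals containing $j$ therefore add up to the sum of the total signs of
$\Lambda_{\sigma_s}$ to the left of $j$, which by induction is
$N_{\sigma_s}(w_{j-1})$. Linking with $d^{-1}\Lambda_{\sigma_s}$ multiplies the
contribution of position $j$ by this number. In $\Lambda_a$ the contribution is
$e$, so in $\Lambda_\sigma$ it is $e\,g(w_{j-1})$.

On the other hand, since $D_aN_\sigma=g$, the increment
$N_\sigma(w_j)-N_\sigma(w_{j-1})$ is $g(w_{j-1})$ if $e=1$ and $-g(w_j)$ if
$e=-1$. Finally $g(w_j)=g(w_{j-1})$, because each $D_aN_{\sigma_s}$ is zero.
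\end{proof}

\begin{example}
Take the word $[aa,[b,ac]]$ treated in \cite[Section 2.2]{MS20}. The running
totals after each letter of its reduced form are as follows, with bars denoting
inverses.
\[
\begin{array}{c|rrrrrrrrrrrrrr}
 &a&a&b&a&c&\bar b&\bar c&\bar a&\bar a&c&b&\bar c&\bar a&\bar b\\ \hline
N_a&1&2&2&3&3&3&3&2&1&1&1&1&0&0\\
N_{(a)b}&0&0&2&2&2&-1&-1&-1&-1&-1&0&0&0&0\\
N_{((a)b)a}&0&0&0&2&2&2&2&3&4&4&4&4&4&4
\end{array}
\]
The first two rows end in zero, so $\Phi_{((a)b)a}$ is defined, and its value
is $4$.
\end{example}

\section{Polynomial functions}\label{polynomial}

\subsection{Magnus coefficients}

\begin{definition}
The {\bf Magnus expansion} is the homomorphism $M$ from $F_n$ to the units of
the ring of integral power series in noncommuting variables $X_a$, $a\in S$,
given by $M(a)=1+X_a$. For a string $u=a_1\cdots a_d$ of generators, of length
$|u|=d$, the {\bf Magnus coefficient} $m_u(w)$ is the coefficient of
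$X_{a_1}\cdots X_{a_d}$ in $M(w)$. The empty string gives the constant
function $1$.

Let $\cP_d$ be the rational span of the $m_u$ with $|u|\le d$. Thus $\cP_d=0$
for $d<0$.
\end{definition}

\begin{theorem}[Magnus \cite{Mag35,Mag37}]\label{magnus}
The $m_u$ with $1\le|u|\le i$ vanish on $\gamma_iF_n$. The $m_u$ with $|u|=i+1$
restrict to homomorphisms on $\gamma_iF_n$, and these span
$\Hom(\gamma_iF_n/\gamma_{i+1}F_n,\Q)$.
\end{theorem}

\begin{lemma}\label{degree}
We have $m_{ua}=I_am_u$. Moreover
\[
D_a\cP_d\subset\cP_{d-1},\qquad I_a\cP_{d-1}\subset\cP_d,\qquad
\cP_d\,\cP_e\subset\cP_{d+e},\qquad N_\sigma\in\cP_{|\sigma|}.
\]
\end{lemma}

\begin{proof}
Comparing coefficients in $M(wb)-M(w)=M(w)X_b$ shows that $D_bm_{ua}$ is $m_u$
if $b=a$ and zero otherwise. As $m_{ua}(1)=0$, this gives $m_{ua}=I_am_u$ and the
first two inclusions.

For the third, induct on $d+e$, with $d,e\ge0$. If $f\in\cP_d$ and $g\in\cP_e$,
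then
\[
D_a(fg)=(D_af)\,g+f\,(D_ag)+(D_af)(D_ag)
\]
lies in $\cP_{d+e-1}$ for every $a$, so $fg\in\cP_{d+e}$ by \eqref{ftc}. The
last claim now follows from \eqref{defN} by induction on size.
\end{proof}

\begin{corollary}\label{defined}
If $|\sigma|\le i$, then $N_\sigma$ vanishes on $\gamma_iF_n$. If $\sigma$ has
depth $i$, then $\Phi_\sigma$ is defined on every word representing an element of
$\gamma_iF_n$, and it induces a homomorphism on $\gamma_iF_n/\gamma_{i+1}F_n$.
\end{corollary}

\begin{proof}
Since $N_\sigma\in\cP_{|\sigma|}$ and $N_\sigma(1)=0$, the function $N_\sigma$ is
a linear combination of the $m_u$ with $1\le|u|\le|\sigma|$. By
Theorem~\ref{magnus} it vanishes on $\gamma_iF_n$ if $|\sigma|\le i$, and it
induces a homomorphism on $\gamma_iF_n/\gamma_{i+1}F_n$ if $|\sigma|=i+1$.

Now let $w$ represent an element of $\gamma_iF_n$, and let $|\sigma|\le i+1$. By
induction on size, the list of each block $\sigma_s$ of $\sigma$ is defined. Its
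count is $N_{\sigma_s}(w)$ by Proposition~\ref{sums}, and this is zero since
$|\sigma_s|\le i$. So $\Lambda_\sigma$ is defined, and
$\Phi_\sigma(w)=N_\sigma(w)$.
\end{proof}

\subsection{Long division}

\begin{definition}
The {\bf size} of a product $N_{\sigma_1}\cdots N_{\sigma_r}$, where $r\ge0$, is
$|\sigma_1|+\dots+|\sigma_r|$. Let $\cA^a_d$ be the rational span of the products
of size at most $d$ in which every $\sigma_s$ has free letter $a$.
\end{definition}

Every element of $\cA^a_d$ has type $a$ and, by Lemma~\ref{degree}, lies in
$\cP_d$. The converse is the central step of the paper.

\begin{theorem}\label{division}
Every function $f\in\cP_d$ of type $a$ lies in $\cA^a_d$.
\end{theorem}

\begin{proof}
We induct on $d$, for all generators at once, and for fixed $d$ on the least
$k\ge0$ such that $D_a^{k+1}f=0$. Note that $k\le d$. If $k=0$, then all
differences of $f$ vanish and $f$ is constant.

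Suppose $k\ge1$, and put $g=D_a^kf\in\cP_{d-k}$. Since $D_ag=0$, equation
\eqref{ftc} reads
\[
g=g(1)+\sum_{b\ne a}I_bD_bg.
\]
The term $I_bD_bg$ has type $b$ and lies in $\cP_{d-k}$, so it lies in
$\cA^b_{d-k}$ by induction on $d$. Thus $g$ is a linear combination of products
$N_{\sigma_1}\cdots N_{\sigma_r}$ of size at most $d-k$ in which \emph{no free
letter is $a$}. For each such product, $(\sigma_1)\cdots(\sigma_r)a$ is a symbol.
So \eqref{defN} shows that $h=I_ag$ lies in $\cA^a_{d-k+1}$, and hence
\[
q=\frac{1}{k!}\,N_a^{\,k-1}\,h\ \in\ \cA^a_d .
\]
Since $D_aN_a=1$, $D_ah=g$ and $D_ag=0$, for all $w\in F_n$ and $t\in\Z$ we have
\[
q(wa^t)=\frac1{k!}\,\bigl(N_a(w)+t\bigr)^{k-1}\bigl(h(w)+t\,g(w)\bigr).
\]
This is a polynomial in $t$ of degree at most $k$, in which $t^k$ has coefficient
$g(w)/k!$. Therefore $D_a^kq=g=D_a^kf$. The remainder $f-q$ has type $a$, lies in
$\cP_d$ and is killed by $D_a^k$. By induction on $k$ it lies in $\cA^a_d$, and so
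does $f$.
\end{proof}

\section{The main theorem, and refinements}

\subsection{Proof of the main theorem}

By Corollary~\ref{defined}, the assignment $\sigma\mapsto\Phi_\sigma$ extends to
the linear map in the following statement, which is \cite[Theorem 5.1]{MS20}.

\begin{theorem}[Monroe--Sinha]\label{main}
For all $n$ and $i$, the map
\[
\Phi\colon\Q\,\sy_i\longrightarrow\Hom(\gamma_iF_n/\gamma_{i+1}F_n,\Q)
\]
is surjective.
\end{theorem}

\begin{proof}
By Theorem~\ref{magnus} it suffices to show that the image contains the
restriction of each $m_{ua}$ with $|u|=i$. The function $m_{ua}=I_am_u$ has type
$a$, so by Theorem~\ref{division} it is a linear combination of products
$N_{\sigma_1}\cdots N_{\sigma_r}$ of size at most $i+1$. Evaluation at $1$ shows
that there is no constant term. By Corollary~\ref{defined}, a product with a factor
of size at most $i$ vanishes on $\gamma_iF_n$. Each remaining product is a single
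$N_\sigma$ with $\sigma$ of depth $i$, and on $\gamma_iF_n$ this equals
$\Phi_\sigma$.
\end{proof}

\subsection{Comparison with Fox derivatives}

The Magnus coefficients are the augmented iterated Fox derivatives \cite{Fox53}.
The proof above is thus an algorithm for converting Fox derivatives into
letter-linking invariants.

\begin{example}
For $f=m_{baa}$ we have $k=2$, $g=N_b$ and $q=\frac12N_aN_{(b)a}$. Using
$N_aN_b=N_{(a)b}+N_{(b)a}$, one finds that
$D_a(f-q)=-\frac12(N_{(a)b}+N_b)$. A second step ends the division, giving
\[
m_{baa}=\tfrac12\bigl(N_aN_{(b)a}-N_{((a)b)a}-N_{(b)a}\bigr).
\]
So $m_{baa}=-\frac12\Phi_{((a)b)a}$ on $\gamma_2F_n$. The product term vanishes
there, but it is needed at the next depth. Applying $I_c$, for a third generator
$c$, turns it into the running total of a symbol, and on $\gamma_3F_n$ we obtain
\[
m_{baac}=\tfrac12\bigl(\Phi_{(a)((b)a)c}-\Phi_{(((a)b)a)c}\bigr).
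\]
\end{example}

Fox derivatives span over the integers, while linking invariants do not
\cite[Appendix A.1]{MS20}. Our proof limits the primes at which they can fail,
and it uses only some of the symbols. Call $(\sigma_1)\cdots(\sigma_r)a$
{\bf uniform} if the $\sigma_s$ are uniform and all have the same free letter.

\begin{corollary}
Let $i\ge1$ and $R=\Z[1/i!]$. The $\Phi_\sigma$ with $\sigma$ uniform of depth $i$
span $\Hom(\gamma_iF_n/\gamma_{i+1}F_n,R)$ over $R$.
\end{corollary}

\begin{proof}
The group $\gamma_iF_n/\gamma_{i+1}F_n$ is free abelian of finite rank, and the
$m_u$ with $|u|=i+1$ span its integral dual \cite[Section 3]{CFL58}. When $u$ is a
power of one generator $a$, the function $m_u=\binom{N_a}{i+1}$ vanishes on
$\gamma_1F_n$ and may be discarded. Every other $m_u$ is killed by $D_a^{i+1}$
for all $a$, as is every element of $\cP_i$. So $k\le i$ at every step in the
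division of $m_u$, and the proofs of Lemma~\ref{degree} and
Theorems~\ref{division} and~\ref{main} apply with $R$-spans in place of rational
spans. New symbols arise only by applying $I_a$ to a product in a single
$\cA^b_{d-k}$, so by induction all symbols used are uniform.
\end{proof}

\subsection{Further directions}

Monroe and Sinha ask for a basis among the letter-linking invariants, and for the
index of their span in the integral dual. The corollary shows that no prime
greater than $i$ divides this index in depth $i$. We have not determined the index
itself, and the uniform symbols still satisfy relations, such as
$\Phi_{(a)b}=-\Phi_{(b)a}$.

\appendix
\section{Magnus's theorem}\label{appendix}

For completeness we recall a proof of Theorem~\ref{magnus}. The argument is
standard. Its second half is a form of the Dynkin--Specht--Wever lemma, for which
see \cite[Chapter 1]{Reu93}.

Say that $w$ has {\bf order} at least $r\ge1$ if $M(w)-1$ has no terms of degree
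less than $r$. Such elements form a subgroup, on which the degree $r$ part of $M$
is additive. Suppose that $v$ and $w$ have orders at least $r$ and $s$, with parts
$P$ and $Q$ in those degrees. The identity
\[
M([v,w])-1=\bigl(M(v)M(w)-M(w)M(v)\bigr)M(v)^{-1}M(w)^{-1}
\]
shows that $[v,w]$ has order at least $r+s$, with part $PQ-QP$ in that degree.
By induction, elements of $\gamma_iF_n$ have order at least $i+1$. This proves
everything but the spanning statement.

As for any group, commutators make
$L=\bigoplus_i(\gamma_iF_n/\gamma_{i+1}F_n)\otimes\Q$ a graded Lie algebra, with the
$i$th summand in degree $i+1$, and $L$ is generated by the classes of the
generators \cite[Part I, Chapter II]{Ser92}. By the previous paragraph, taking the
degree $i+1$ part of $M$ on $\gamma_iF_n$ defines a graded Lie homomorphism
$\mu\colon L\to\Q\langle X_a: a\in S\rangle$. The spanning statement says that
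$\mu$ is injective.

Enlarge $L$ to a Lie algebra $L\oplus\Q E$ by setting $[E,x]=(\deg x)\,x$ for
homogeneous $x\in L$. Let
$\rho\colon\Q\langle X_a:a\in S\rangle\to\End(L\oplus\Q E)$ be the algebra
homomorphism sending $X_a$ to $\ad a$. The Lie homomorphisms $\rho\mu$ and $\ad$
agree on the generators of $L$, so they are equal. If $x$ is homogeneous and
$\mu(x)=0$, then $(\deg x)\,x=-(\ad x)(E)=0$, and so $x=0$. \qed

\begin{thebibliography}{GOSW24}

\bibitem[CFL58]{CFL58}
K.-T. Chen, R. H. Fox and R. C. Lyndon,
\emph{Free differential calculus, IV. The quotient groups of the lower central
series}, Ann. of Math. (2) \textbf{68} (1958), 81--95.

\bibitem[DLPR20]{DLPR20}
J. Diehl, T. Lyons, R. Prei{\ss} and J. Reizenstein,
\emph{Areas of areas generate the shuffle algebra}, arXiv:2002.02338.

\bibitem[Fox53]{Fox53}
R. H. Fox, \emph{Free differential calculus, I. Derivation in the free group
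ring}, Ann. of Math. (2) \textbf{57} (1953), 547--560.

\bibitem[Gad23]{Gad23}
N. Gadish, \emph{Letter-braiding: bridging combinatorial group theory and
topology}, arXiv:2308.13635.

\bibitem[GOSW24]{GOSW24}
N. Gadish, A. Ozbek, D. Sinha and B. Walter,
\emph{Infinitesimal calculations in fundamental groups}, arXiv:2403.20264.

\bibitem[Mag35]{Mag35}
W. Magnus, \emph{Beziehungen zwischen Gruppen und Idealen in einem speziellen
Ring}, Math. Ann. \textbf{111} (1935), 259--280.

\bibitem[Mag37]{Mag37}
W. Magnus, \emph{\"Uber Beziehungen zwischen h\"oheren Kommutatoren},
J. Reine Angew. Math. \textbf{177} (1937), 105--115.

\bibitem[MR89]{MR89}
G. Melan\c{c}on and C. Reutenauer, \emph{Lyndon words, free algebras and
shuffles}, Canad. J. Math. \textbf{41} (1989), 577--591.

\bibitem[MS20]{MS20}
J. Monroe and D. Sinha, \emph{Linking of letters and the lower central series of
free groups}, arXiv:2006.00989.

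\bibitem[Pas68]{Pas68}
I. B. S. Passi, \emph{Polynomial maps on groups}, J. Algebra \textbf{9} (1968),
121--151.

\bibitem[PS14]{PS14}
J.-\'E. Pin and P. V. Silva, \emph{A noncommutative extension of Mahler's theorem
on interpolation series}, European J. Combin. \textbf{36} (2014), 564--578.

\bibitem[Rad79]{Rad79}
D. E. Radford, \emph{A natural ring basis for the shuffle algebra and an
application to group schemes}, J. Algebra \textbf{58} (1979), 432--454.

\bibitem[Reu93]{Reu93}
C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem[Ser92]{Ser92}
J.-P. Serre, \emph{Lie algebras and Lie groups}, second edition, Lecture Notes in
Mathematics 1500, Springer, 1992.

\bibitem[SW11]{SW11}
D. Sinha and B. Walter, \emph{Lie coalgebras and rational homotopy theory, I:
graph coalgebras}, Homology Homotopy Appl. \textbf{13} (2011), 263--292.

\end{thebibliography}

\end{document}
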